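# Spherical pseudohermitian manifolds with constant scalar curvature and divergence-free torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dileo and Lotta classified the spherical CR-symmetric pseudohermitian manifolds of CR dimension $n\ge2$. We obtain the same list, locally, assuming only that the Webster scalar curvature is constant and the torsion is divergence-free. In particular we classify all pseudohermitian space forms with $n\geq 2$, with no hypothesis on the torsion. We also classify the spherical pseudohermitian manifolds whose Tanaka–Webster Ricci tensor is the same at all points. They are locally homogeneous, and they include continuous families of non-symmetric spaces.

## 1. Introduction

Throughout, $(M,H,J,\theta)$ is a smooth, connected, strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$, with $n\ge 2$. We write $A_{ab}$ for the torsion, $R_{a\bar b}$ for the Webster Ricci tensor and $R$ for its trace. In a unitary frame, $(\operatorname{div}A)_a=A_{ab,\bar b}$.

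The manifold is *spherical* if it is locally CR equivalent to the sphere. A *homothety* is a CR diffeomorphism that multiplies $\theta$ by a positive constant. The manifold is *(locally) CR-symmetric* if each point $x$ is fixed by a (local) automorphism acting as $-1$ on $H_x$. Completeness refers to the Webster metric.

### Known results

Dileo and Lotta [DL] proved that a simply connected, spherical, CR-symmetric manifold is homothetic to one of
$$\mathbb S^{2n+1},\qquad H^{2n+1},\qquad B^n\times\mathbb R,\qquad T_1\mathbb H^{n+1},\qquad P^n_1,\dots,P^n_{n-1}.\tag{$*$}$$
The first three are the Sasakian space forms. The fourth is the unit tangent bundle of real hyperbolic space of curvature $-1$; it has $R=0$ and $A\neq0$. The space $P^n_m$ is Sasakian and fibres over $\mathbb{CP}^m\times\mathbb{CH}^{n-m}$, where the factors have opposite curvatures.

When $A=0$, symmetry can be replaced by constancy of $R$, by the theorem of Matsumoto and Tanno on Bochner-flat Kähler metrics [MT].

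*Pseudohermitian space forms* are the manifolds of constant Tanaka–Webster holomorphic sectional curvature. With torsion, they have been classified under additional assumptions: pseudo-parallel torsion [C1], weak local pseudo-Hermitian symmetry [C2], or local pseudo-Hermitian symmetry [CK]. The paper [CK] also realizes the spaces $(*)$ as hypersurfaces of Hermitian symmetric spaces. Homogeneous spherical CR manifolds, with no contact form fixed, were treated by Burns and Shnider [BS].

### New results

**Theorem A.** *For a spherical pseudohermitian manifold $M$ the following are equivalent.*

1. *$R$ is constant and $\operatorname{div}A=0$.*
2. *$M$ is locally CR-symmetric.*
3. *$M$ is locally homothetic to one of the spaces $(*)$.*

*If these hold and $M$ is complete and simply connected, then $M$ is homothetic to one of the spaces $(*)$.*

This contains the theorem of Dileo and Lotta, and its case $A=0$ is the theorem of Matsumoto and Tanno. The equivalence needs no compactness, completeness, analyticity or sign condition.

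Neither half of (1) can be dropped. Weighted Sasakian spheres with unequal weights have $A=0$ and nonconstant $R$. The spaces $M_{k,\varphi}$ defined below have constant $R$ and are not symmetric.

**Corollary B.**

1. *Every pseudohermitian space form is locally homothetic to $\mathbb S^{2n+1}$, $H^{2n+1}$, $B^n\times\mathbb R$ or $T_1\mathbb H^{n+1}$. In particular, it is Sasakian if its curvature is nonzero.*
2. *Let $M$ be spherical. Suppose that $R_{a\bar b}$ is parallel along $H$, or that its eigenvalues are constant and none is simple. Then $M$ is locally homothetic to one of the spaces $(*)$.*

Call $M$ *Ricci homogeneous* if for all $x,y\in M$ some unitary map $H_x\to H_y$ preserves $R_{a\bar b}$, $A_{ab}$ and $A_{ab,\bar b}$. Up to nonzero constants, these are the components of the Ricci tensor of the Tanaka–Webster connection on the whole tangent bundle [DT, §1.4].

A real subspace $W\subset\mathbb C^n$ has *constant Kähler angle* $\varphi$ if $Jw$ makes the angle $\varphi$ with $W$ for every nonzero $w\in W$. For $\varphi>0$, such subspaces are classified up to $U(n)$ by $k=\dim W$ and $\varphi$, subject to
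$$1\le k\le n,\qquad 0<\varphi\le\pi/2,\qquad k\text{ even if }\varphi<\pi/2$$
(see [BB]). Let $\theta_0$ be the flat contact form on the Heisenberg group $\mathbb C^n\times\mathbb R$, and let $\pi_W$ be the orthogonal projection onto $W$. Define $M_{k,\varphi}$ to be the universal cover of a component of $\{\pi_Wz\ne0\}$, with the contact form
$$\theta_0/|\pi_Wz|^2.$$

**Theorem C.** *For a spherical pseudohermitian manifold $M$ the following are equivalent.*

1. *$M$ is Ricci homogeneous.*
2. *$M$ is locally homogeneous.*
3. *$M$ is locally homothetic to one of the spaces $(*)$ or to some $M_{k,\varphi}$.*

*The homothety is global if $M$ is complete and simply connected. The spaces $M_{k,\varphi}$ are not locally CR-symmetric, and no two of them are locally homothetic.*

This is a CR analogue of Takagi's classification in conformally flat Riemannian geometry [T], where only symmetric spaces occur.

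### Methods

The proof of Theorem A splits into three cases. They parallel the focal descriptions of Hopf hypersurfaces in complex hyperbolic space [Mo, I, CKO]. In two of the cases we pass from a germ of a focal submanifold to the Zariski closure of its jets. The equation $R=\text{const}$ persists on this closure, and we evaluate it at degenerate points which the germ itself need not reach.

Theorem C uses a complex version of Epstein's envelopes of horospheres (compare [EGM]) and the classification of isoparametric hypersurfaces in [DDS].

## 2. The models

Let $V=\mathbb C^{n+2}$ carry a Hermitian form $\langle\,,\rangle$ of signature $(n+1,1)$, linear in the first variable. The null lines form the CR sphere. The negative lines form $\mathbb{CH}^{n+1}$, with holomorphic curvature $-4$.

Let $\sigma\geq0$ be a function on the null cone with $\sigma(\lambda Z)=|\lambda|^2\sigma(Z)$. On $\{\sigma>0\}$ it defines the contact form
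$$\theta_\sigma=-i\langle dZ,Z\rangle/\sigma(Z).$$
Given null vectors with $\langle e_*,f_*\rangle=1$, Heisenberg coordinates are defined by
$$Z=\lambda\big(e_*+z+(i\tau-\tfrac12|z|^2)f_*\big),\qquad z\perp e_*,f_*,\quad \tau\in\mathbb R.\tag{1}$$
We use four types of $\sigma$. Each is invariant under a connected group $G\subset U(n+1,1)$ that is transitive on the components of $\{\sigma>0\}$.

**(I)** $\sigma=|\pi Z|^2$, where $\pi$ is the orthogonal projection onto a positive subspace of dimension $m+1$, $0\le m\le n$. Here $G=U(m+1)\times U(n-m,1)$. The domain is the Sasakian circle bundle over $\mathbb{CP}^m\times\mathbb{CH}^{n-m}$. Its universal cover is $B^n\times\mathbb R$ for $m=0$, the sphere for $m=n$, and $P^n_m$ otherwise.

**(II)** $\sigma=|\langle Z,f_*\rangle|^2$, and $G$ is the Heisenberg group. This gives $(H^{2n+1},\theta_0)$.

**(III)** $\sigma=|\langle Z,CZ\rangle|$, where $C$ is the conjugation in a real form $\mathbb R^{n+1,1}$, and $G=SO_0(n+1,1)$. The map $(a,b)\mapsto[a-ib]$ identifies $T_1\mathbb H^{n+1}$ with this domain, up to homothety.

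**(IV)** $\sigma=|\lambda|^2|\pi_Wz|^2$, which gives $M_{k,\varphi}$. The group $G$ is generated by the Heisenberg translations in $W^\perp\times\mathbb R$, the dilations, and the connected stabilizer of $W$ in $U(n)$. For $k\ge2$ this stabilizer is transitive on the unit sphere of $W$ [BB].

Types (I)–(III) give the list $(*)$. They are CR-symmetric: the symmetry at $[Z]$ is the reflection fixing the complex plane spanned by $Z$ and, respectively, $\pi Z$, $f_*$ or $CZ$.

The global assertions in Theorems A and C follow from the local ones. Indeed, local homotheties to the models make $M$, $\theta$ and $J$ real analytic. An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry [KN, Ch. VI, §6]. The extension preserves $\theta$ and $J$ by analyticity.

From now on we work locally, with $M$ an open subset of the sphere.

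## 3. Structure equations

Choose a null lift $e:M\to V$ with $\langle de,e\rangle=i\theta$. It is unique up to a phase. Note that $\theta$ is a constant multiple of $\theta_\sigma$ exactly when $\sigma(e)$ is a positive constant.

Let $\xi$ be the Reeb field. Put $f=-i\,de(\xi)+ce$, with the real function $c$ chosen so that $f$ is null. Then $\langle e,f\rangle=1$. The form $\phi=\langle de,f\rangle$ is imaginary, because $d\theta(\xi,\cdot)=0$.

Choose a unitary frame $e_a$ of $\{e,f\}^\perp$ and put $D=d-\phi$. Then
$$De=\theta^ae_a+i\theta f,\qquad Df=\psi^ae_a+i\chi e,\qquad De_a=\omega_a^be_b-\bar\psi^ae-\bar\theta^af,\tag{2}$$
with $\chi$ real and $\omega$ skew-Hermitian. Write $\vartheta=\theta^ae_a$ and $\psi=\psi^ae_a$. We use $\vartheta$ to identify $(H,J)$ with $(\{e,f\}^\perp,i)$, and we put $g=\operatorname{Re}\langle\,,\rangle$ on $H$.

The identity $D^2=-d\phi$ gives
$$\begin{aligned}
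d\theta&=i\theta^a\wedge\bar\theta^a,& d\theta^a&=\theta^b\wedge\omega_b^a+i\theta\wedge\psi^a,\\
d\chi&=i\psi^a\wedge\bar\psi^a,& d\psi^a&=\psi^b\wedge\omega_b^a+i\chi\wedge\theta^a,\\
-d\phi&=\theta^a\wedge\bar\psi^a+\theta\wedge\chi,\quad& d\omega_a^b-\omega_a^c\wedge\omega_c^b&=\theta^b\wedge\bar\psi^a+\psi^b\wedge\bar\theta^a-\delta_{ab}\,d\phi .
\end{aligned}\tag{3}$$
Since $d\phi$ is imaginary,
$$\psi^a=P_{b\bar a}\theta^b+B_{\bar a\bar b}\bar\theta^b+2T_{\bar a}\theta,\qquad \chi=T_a\theta^a+T_{\bar a}\bar\theta^a+S\theta,\tag{4}$$
with $P$ Hermitian, $B$ symmetric and $S$ real. Up to constants, these are the tensors in the CR tractor connection of [GG].

By (3), the Tanaka–Webster connection forms are $\omega_a^b-iP_{a\bar b}\theta$. With $p=P_{a\bar a}$ we get
$$A_{ab}=-iB_{ab},\qquad R_{a\bar b}=(n+2)P_{a\bar b}+p\,\delta_{ab},\qquad R=2(n+1)p.$$

Commas denote covariant derivatives for $\omega$, and the index $0$ refers to $\xi$. Along $H$ these are the Tanaka–Webster derivatives. Substitute (4) into the equation for $d\psi^a$ and compare coefficients:
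$$P_{b\bar a,c}-P_{c\bar a,b}=i(T_c\delta_{ab}-T_b\delta_{ac}),\tag{5}$$
$$B_{ab,\bar c}=P_{a\bar c,b}+2iT_a\delta_{bc}+iT_b\delta_{ac},\tag{6}$$
$$2T_{\bar a,b}=P_{b\bar a,0}+i\big(P_{b\bar c}P_{c\bar a}-B_{bc}B_{\bar c\bar a}-S\delta_{ab}\big).\tag{7}$$
Taking traces in (5) and (6) gives
$$B_{ab,\bar b}=p_{,a}+(n+2)iT_a.\tag{8}$$

## 4. Proof of Theorem A

Section 2 shows that condition 3 implies condition 2. A symmetry at $x$ forces $dR|_H$ and $\operatorname{div}A$ to vanish at $x$. Since $H$ is bracket generating, condition 2 implies condition 1.

Now assume condition 1. Then $p$ is constant, and $T=0$ by (8). Hence $\psi=L\vartheta$, where $L$ is a $g$-symmetric real endomorphism of $H$ with complex linear part $P$ and antilinear part $B$.

Contracting $d\chi=i\psi^a\wedge\bar\psi^a$ with $\xi$ gives $dS|_H=0$, so $S$ is constant. Restricting the same equation to $H$ gives $LJL=SJ$. Thus
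$$De=\vartheta+i\theta f,\qquad Df=L\vartheta+iS\theta e,\qquad LJL=SJ,\qquad \operatorname{tr}_{\mathbb R}L=2p=\text{const}.\tag{9}$$
After rescaling $\theta$ we may assume $S\in\{0,1,-1\}$. We show that these values give types (II), (I) and (III) respectively.

### 4.1. The case $S=0$

Fix a negative vector $w$ and choose the phase so that $\langle f,w\rangle>0$. We have $df=\phi f+L\vartheta$ with $\phi$ imaginary. Pairing with $w$ shows that $\ker df=\ker L\vartheta$.

Suppose that $L$ has constant rank $r\geq1$ on some open set. Since $LJL=0$, we have $r\le n$. Locally $f=F(s)$, where $s$ is a submersion to $\mathbb R^r$. Subscripts on $F$ denote partial derivatives.

Since $\langle df,f\rangle=0$ and $\langle df,e\rangle=\phi$, we can write $F_j=iy_jf+v_j$ with $y_j$ real and $v_j\in H$. Then
$$\phi=iy_j\,ds^j,\qquad L\vartheta=v_j\,ds^j.$$
The matrix $\langle v_j,v_k\rangle=\langle F_j,F_k\rangle=-\langle F_{jk},F\rangle$ depends only on $s$. It is symmetric, hence real, and it is positive definite. Fix a value $s_0$ and choose the coordinates so that this matrix is the identity at $s_0$.

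Differentiating $\operatorname{Re}\langle F_j,e\rangle=0$ along $v\in H$ gives
$$Q_{jk}\,ds^k(v)=-g(v_j,v),\qquad\text{where } Q_{jk}=\operatorname{Re}\langle F_{jk},e\rangle+y_jy_k.$$
Hence $Q$ is invertible on the fibre $\{s=s_0\}$, and there $\operatorname{tr}L=-\operatorname{tr}Q^{-1}$.

Use the coordinates (1), with $(e_*,f_*)$ the value of $(e,f)$ at one point of the fibre. Along the fibre, $e$ has $\lambda=1$ and satisfies $\operatorname{Re}\langle F_j,z\rangle=0$ for all $j$. By dimension, $z$ fills an open subset of this real vector space, which has dimension $2n-r>0$. The functions $y_j=-i\langle F_j,e\rangle$ are affine in $z$, and
$$Q_{jk}=\tfrac12|z|^2\delta_{jk}+y_jy_k+(\text{an affine function of }z).$$
So $\operatorname{tr}Q^{-1}$ is a rational function of $z$. For large $|z|$ it is positive and tends to $0$. It therefore cannot be constant on an open set, which contradicts (9).

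Thus $L=0$ and $f$ is constant. Since $\langle e,f\rangle=1$, the form $\theta$ is of type (II).

### 4.2. Zariski closures of jets

We use the following observation in both remaining cases.

**Lemma 1.** *Let $j:\Omega\to\mathbb C^d$ be a smooth map on a coordinate domain, and suppose that the Zariski closure $\mathcal Z$ of its image is irreducible. Let $x,x_1:\mathbb C^d\to\mathbb C^N$ be linear maps with $x_1\circ j=\partial_1(x\circ j)$. Then $x_1(q)\in dx(T_q\mathcal Z)$ at every smooth point $q$ where $dx|_{T\mathcal Z}$ has maximal rank.*

*Proof.* These points form a Zariski open set, on which the condition is Zariski closed. The condition holds at those points of this set that lie in $j(\Omega)$, because $\partial_1j$ is tangent to $\mathcal Z$. Such points are Zariski dense. ∎

**Lemma 2.** *Let $N\subset\mathbb{CH}^{n+1}$ be a local complex submanifold of dimension $k\ge1$, with principal curvatures $\pm\kappa_1(\nu),\dots,\pm\kappa_k(\nu)$ in the unit normal direction $\nu$. Suppose that on an open subset $\mathcal O$ of the unit normal bundle all $\kappa_l^2\neq1$ and*
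$$\sum_l\frac{\kappa_l^2}{1-\kappa_l^2}=c$$
*is constant. Then all $\kappa_l$ vanish on $\mathcal O$.*

*Proof.* **Step 1: an algebraic identity.** Use the unit ball model. Let $x(\zeta)$ parametrize $N$ holomorphically, with partial derivatives $x_a$ and $x_{ab}$. The nonzero complex covectors $y$ annihilating $TN$ form a complex manifold, and each of them determines a unit normal. Let $\Omega$ be a small coordinate ball in this manifold lying over $\mathcal O$. Put $h_{ab}=y(x_{ab})$, and consider the holomorphic map
$$j=(x,x_1,\dots,x_k,y,h):\Omega\to\mathbb C^d,$$
where the last entry ranges over symmetric matrices. Define
$$u=1-|x|^2,\qquad \Gamma_{ab}=\frac{x_a\cdot\bar x_b}{u}+\frac{(x_a\cdot\bar x)(x\cdot\bar x_b)}{u^2},\qquad K=\frac{\Gamma^{-1}h\,\bar\Gamma^{-1}\bar h}{u\,(|y|^2-|y(x)|^2)}.$$
Here $\Gamma$ is the induced metric, and the denominator of $K$ is the squared hyperbolic norm of $y$. The Christoffel symbols of the ball are $(\delta^\gamma_\alpha\bar x^\beta+\delta^\gamma_\beta\bar x^\alpha)/u$. Hence $h$ is the second fundamental form paired with $y$, and the eigenvalues of $K$ are the $\kappa_l^2$.

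Call a point of $\mathbb C^d$ *admissible* if $u>0$, $y\ne0$ and the $x_a$ are independent. At any admissible point $K$ has nonnegative eigenvalues, and they all vanish only if $h=0$. On $j(\Omega)$ we have
$$\operatorname{tr}\big(K\operatorname{adj}(1-K)\big)=c\det(1-K).\tag{10}$$
After clearing denominators that do not vanish at admissible points, (10) becomes a polynomial identity $\Psi(j,\bar j)=0$.

Since $j$ is holomorphic, polarization gives $\Psi(j(t),\overline{j(t')})=0$ for all $t,t'\in\Omega$. Let $\mathcal Z$ be the Zariski closure of $j(\Omega)$, which is irreducible. Taking closures in each variable in turn gives $\Psi(q,\bar q')=0$ for all $q,q'\in\mathcal Z$. So (10) holds at every admissible point of $\mathcal Z$.

**Step 2: a boundary point.** Let $\mathcal Z^\circ$ be the set of smooth points where $y\neq0$, the $x_a$ are independent, and $dx|_{T\mathcal Z}$ has maximal rank. It is a connected complex manifold, dense in $\mathcal Z$, and $y(x_1)=0$ on it.

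The function $u$ takes positive values on $\mathcal Z^\circ$. It also takes negative values, since a nonconstant regular function on an irreducible variety is unbounded. So some ball in a holomorphic chart lies in $\{u>0\}$ and touches $\Sigma=\{u=0\}$ at a point $q$. Since $-u$ is subharmonic in the chart, Hopf's lemma gives $du(q)\ne0$. Thus $\Sigma$ is a smooth hypersurface near $q$.

By Lemma 1 there is a holomorphic vector field $Y$ near $q$ with $dx(Y)=x_1$. Suppose that $Yu=-x_1\cdot\bar x$ vanished on $\Sigma$ near $q$. Then $\bar Y$ would be tangent to $\Sigma$, and so
$$0=\bar Y(x_1\cdot\bar x)=|x_1|^2$$
on $\Sigma$, which is false. Hence $x_1\cdot\bar x\neq0$ at some nearby point $q'\in\Sigma$. Since $y(x_1)=0$, the covector $y$ is not proportional to $\bar x$ at $q'$. Therefore $|y(x)|<|y|$ at $q'$.

**Step 3.** Approach $q'$ from the side $u>0$. Then $\Gamma^{-1}=O(u)$, so $K=O(u)$, and (10) gives $c=0$. At admissible points near $q'$ the eigenvalues of $K$ lie in $[0,1)$, so (10) forces them to vanish. Thus $h=0$ on an open subset of $\mathcal Z^\circ$, and hence on $\mathcal Z$. ∎

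### 4.3. The case $S=1$

Put $X=(e-f)/\sqrt2$ and $\nu=(e+f)/\sqrt2$. These vectors are orthogonal, with squared norms $-1$ and $1$. By (9),
$$DX=\tfrac1{\sqrt2}(1-L)\vartheta-i\theta X,\qquad D\nu=\tfrac1{\sqrt2}(1+L)\vartheta+i\theta\nu.\tag{11}$$
Since $LJL=J$, the map $L$ is invertible, and $J$ sends its $\ell$-eigenspace to its $\ell^{-1}$-eigenspace. So $H'=\operatorname{im}(1-L)$ is a complex subspace. Let $k$ be its complex dimension.

On the open dense set where $k$ is locally constant, $[X]$ is locally a submersion onto a complex submanifold $N\subset\mathbb{CH}^{n+1}$. Its tangent space is $H'$, and $\nu$ is a unit normal. The resulting map from $M$ to the unit normal bundle is an immersion, because $[X+\nu]=[e]$. Both manifolds have dimension $2n+1$, so the image is open.

By (11), an eigenvalue $\ell\neq1$ of $L$ corresponds to the principal curvature $\kappa=(\ell+1)/(\ell-1)$, which is different from $\pm1$. Equivalently, $\ell=(\kappa+1)/(\kappa-1)$. Summing over the pairs $\pm\kappa_l$ gives
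$$p=n-2k-2\sum_{l=1}^k\frac{\kappa_l^2}{1-\kappa_l^2}.$$
By Lemma 2 all $\kappa_l$ vanish, that is, $L=-1$ on $H'$.

Thus $L^2=1$ on a dense set, and hence everywhere. It follows that $k$ is constant, so the construction applies near every point. The shape operator is linear in the normal vector, so $N$ is totally geodesic. Hence $X$ lies in a fixed subspace $V_1$ of signature $(k,1)$, and $\nu\in V_1^\perp$.

If $\pi$ is the projection onto $V_1^\perp$, then $|\pi e|^2=\frac12$. So $\theta$ is of type (I), up to a constant.

### 4.4. The case $S=-1$

Now $(JL)^2=1$, so $H=H_+\oplus H_-$, where $L=\mp J$ on $H_\pm$. Since $L$ is symmetric and $J$ is skew, both summands are Lagrangian. The main point is to prove that $H_+\perp H_-$. By continuity, it suffices to prove this at some point of an arbitrary small open set.

**Step 1: two Legendrian submanifolds.** The vectors $X_\pm=f\mp ie$ are null, and
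$$\langle X_+,X_-\rangle=-2i,\qquad DX_\pm=(L\mp J)\vartheta\pm\theta X_\pm.$$
So the map $[X_\pm]$ has rank $n$ and kernel $H_\mp\oplus\mathbb R\xi$. Locally we can write
$$X_+=\alpha\,x(s),\qquad X_-=\alpha'x'(s'),$$
where $\alpha,\alpha'$ are nonvanishing functions and $(s,s'):M\to\mathbb R^n\times\mathbb R^n$ is a submersion.

Let $v_a\in H_+$ and $v'_b\in H_-$ be the lifts of the coordinate vector fields. Write $x_a=\partial_ax$ and $x'_b=\partial'_bx'$. Then
$$\alpha x_a\equiv-2iv_a \pmod x,\qquad \alpha'x'_b\equiv2iv'_b\pmod{x'}.$$
In particular $x,x_1,\dots,x_n$ is a complex basis of $x^\perp$, and likewise for $x'$. With $u=\langle x,x'\rangle$ we obtain
$$U_{ab}:=\partial_a\partial'_b\log u=-2i\langle v_a,v'_b\rangle=2\Lambda_{ab}-2i\Gamma_{ab},$$
where $\Gamma_{ab}=g(v_a,v'_b)$ and $\Lambda_{ab}=g(v_a,Jv'_b)$. The matrix $\Lambda$ is invertible, because $H_\pm$ are transverse Lagrangians.

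Pair $Lv_a=-Jv_a$ with $Jv'_b$, and pair $Lv'_b=Jv'_b$ with $Jv_a$. This shows that both diagonal blocks of $L$ on $H_+\oplus H_-$ have trace $-\operatorname{tr}(\Lambda^{-1}\Gamma)$. Therefore
$$\operatorname{tr}\big[(U+\bar U)^{-1}(U-\bar U)\big]=ip\tag{12}$$
on a product $\Omega\times\Omega'$ of open sets.

**Step 2: complexification.** Put $y=\langle\cdot,x\rangle\in V^*$ and $y_a=\partial_ay$. Define
$$j=(x,x_1,\dots,x_n,y,y_1,\dots,y_n):\Omega\to V^{n+1}\times(V^*)^{n+1}.$$
By the Noetherian property, we can shrink $\Omega$ so that the images of all its nonempty open subsets have the same complex Zariski closure $\mathcal Z$. Then $\mathcal Z$ is irreducible. From now on $x,x_a,y,y_a$ denote the coordinate functions on $\mathcal Z$. They satisfy $y(x)=y(x_a)=y_a(x)=0$.

Let $\mathcal Z^\circ$ be the nonempty Zariski open set of smooth points where both tuples $(x,x_a)$ and $(y,y_a)$ are independent, and where $dx$ and $dy$ have maximal rank. By Lemma 1,
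$$x_a\in\operatorname{im}dx,\qquad y_a\in\operatorname{im}dy\qquad\text{on }\mathcal Z^\circ.\tag{13}$$
Do the same for $x'$, and put $\mathcal Y=\mathcal Z^\circ\times\mathcal Z'^\circ$. On $\mathcal Y$ define $u=y'(x)$, $\tilde u=y(x')$ and
$$U_{ab}=\frac{y'_b(x_a)}u-\frac{y'(x_a)\,y'_b(x)}{u^2},\qquad \tilde U_{ab}=\frac{y_a(x'_b)}{\tilde u}-\frac{y_a(x')\,y(x'_b)}{\tilde u^2}.$$
On the Zariski dense image of $\Omega\times\Omega'$ we have $\tilde u=\bar u$ and $\tilde U=\bar U$. So (12) gives an identity of rational functions on $\mathcal Y$:
$$\operatorname{tr}\big[(U+\tilde U)^{-1}(U-\tilde U)\big]=ip.\tag{14}$$

**Step 3: $u$ and $\tilde u$ have the same zeros.** Suppose that $u=0\neq\tilde u$ at some $q\in\mathcal Y$. The matrix
$$\mathcal N=\begin{pmatrix}y'(x)&y'_b(x)\\ y'(x_a)&y'_b(x_a)\end{pmatrix}$$
represents the pairing of $\ker y$ with the annihilator of $x'$. It is invertible at $q$, because $x'\notin\ker y$.

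Where $u\ne0$, the matrix $uU$ is a Schur complement in $\mathcal N$. So near $q$, the matrix $(uU)^{-1}$ is the lower right block of $\mathcal N^{-1}$, and is bounded. Hence $U^{-1}\to0$ at $q$, while $\tilde U$ stays bounded. The left side of (14) therefore tends to $n$. This is impossible, since $p$ is real.

In the same way, a point with $\tilde u=0\ne u$ would give $-n=ip$.

**Step 4: $u/\tilde u$ factors.** Suppose that $u=0$ and $du=0$ at a point. By (13), $y'$ annihilates $x$ and all the $x_a$, so $[y']=[y]$. The same conclusion holds if $\tilde u=0$ and $d\tilde u=0$.

Again by (13), the map $[y]:\mathcal Z^\circ\to\mathbb P(V^*)$ has rank at least $n$ everywhere. So the locus $[y]=[y']$ has codimension at least $n\ge2$ in $\mathcal Y$. It follows that $u$ and $\tilde u$ both vanish to first order along each component of their common zero set. As $\mathcal Y$ is smooth, $u/\tilde u$ is a regular function without zeros.

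Rosenlicht's lemma [R] states that a regular function without zeros on a product of two irreducible varieties is a product of such functions on the factors. Pulling back to a nonempty open subset of $\Omega\times\Omega'$, we get
$$U-\bar U=\partial\partial'\log(u/\bar u)=0.$$
So $\Gamma=0$ there. This proves that $H_+\perp H_-$ on $M$.

**Step 5: the real form.** We now have $H_-=JH_+$. Hence $L$ is an antilinear orthogonal involution, and $P=0$. By (3), $d\phi=0$, so we may choose the phase so that $\phi=0$.

Define an antilinear involution $C$ of $V$, depending on the point of $M$, by
$$Ce=f,\qquad Cf=e,\qquad C|_H=L.$$
It satisfies $\langle CZ,CZ'\rangle=\overline{\langle Z,Z'\rangle}$. By (9), $df=C\,de$ and $de=C\,df$. So the derivative $C_v$ of $C$ along $v\in H$ annihilates $e$ and $f$.

Exterior differentiation of $df=C\,de$ gives $C_vw=C_wv$ for $v,w\in H$. By antilinearity, $C_{Jv}=-iC_v$. Differentiating $C^2=1$ along $v$ and along $Jv$ now gives
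$$C_vC+CC_v=0,\qquad C_vC-CC_v=0.$$
Hence $C_v=0$, and $C$ is constant. Since $\langle e,Ce\rangle=1$, the form $\theta$ is of type (III). This completes the proof of Theorem A. ∎

### 4.5. Proof of Corollary B

If $R_{a\bar b}$ is parallel along $H$, then so is $P$, and $p$ is constant. Equation (5) with $a=b\neq c$ gives $T=0$.

Suppose instead that $P$ has constant eigenvalues $\mu_a$. Choose a smooth unitary eigenframe, and let $Z_a$ be the $(1,0)$ vector fields dual to $\theta^a$. Without summation, $\nabla P_{c\bar a}=(\mu_c-\mu_a)\omega_c^a$. The conjugate of (5) with $b=a\neq c$ therefore reads
$$(\mu_a-\mu_c)\,\omega_a^c(\bar Z_a)=iT_{\bar c}\qquad(a\ne c,\ \text{no sum}).\tag{15}$$
So $T_c=0$ unless $\mu_c$ is simple. If no eigenvalue is simple, then $T=0$.

In both cases (8) gives $\operatorname{div}A=0$, and Theorem A proves part 2.

A pseudohermitian space form is spherical, and its Webster Ricci tensor is a constant multiple of the Levi form [DL, Theorem 4.3 and its proof]. So part 2 applies. The spaces $P^n_m$ are excluded, because on them $P$ has eigenvalues of both signs. This proves part 1. ∎

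## 5. Proof of Theorem C

The models are homogeneous, so condition 3 implies condition 2, which clearly implies condition 1.

Assume that $M$ is Ricci homogeneous. Then $p$ is constant, and by (8) the triple $(P,B,T)$ takes values in a single $U(n)$-orbit. So there is locally a smooth unitary frame in which $P$, $B$ and $T$ have constant components, with $P=\operatorname{diag}(\mu_a)$.

**Lemma 3.** *The function $S$ is also constant.*

*Proof.* If $T=0$, this was shown at the start of Section 4. Otherwise let $I=\{a:T_a\neq0\}$. In this proof all sums are written explicitly.

Put $\gamma_{ac}=\omega_a^c(\bar Z_a)$. By (15), for $a\in I$ the eigenvalue $\mu_a$ is simple, and
$$\gamma_{ac}=\frac{iT_{\bar c}}{\mu_a-\mu_c}\qquad(c\neq a)$$
is constant.

Equation (6) gives $B_{aa,\bar a}=3iT_a$. Since $B$ has constant components, we also have $B_{aa,\bar a}=-2\sum_c\gamma_{ac}B_{ac}$. Thus, for $a\in I$,
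$$-2\gamma_{aa}B_{aa}=3iT_a+2i\sum_{c\in I\setminus\{a\}}\frac{B_{ac}T_{\bar c}}{\mu_a-\mu_c}.\tag{16}$$
Multiply by $T_{\bar a}$ and sum over $a\in I$. The double sum vanishes by antisymmetry, leaving
$$-2\sum_{a\in I}\gamma_{aa}B_{aa}T_{\bar a}=3i\sum_a|T_a|^2\neq0.$$
So $B_{aa}\ne0$ for some $a\in I$. For this $a$, equation (16) shows that $\gamma_{aa}$ is constant. Hence $T_{a,\bar a}=-\sum_c\gamma_{ac}T_c$ is constant. Finally $P_{a\bar a,0}=0$, so (7) with $b=a$ shows that $S$ is constant. ∎

### Parallel hypersurfaces

For $t\in\mathbb R$ and $\rho=\exp t$, put
$$X_t=(\rho e-\rho^{-1}f)/\sqrt2,\qquad \nu_t=(\rho e+\rho^{-1}f)/\sqrt2.$$
The curves $t\mapsto[X_t]$ are unit speed geodesics of $\mathbb{CH}^{n+1}$ with velocity $\nu_t$. By (2), the component of $dX_t$ orthogonal to $X_t$ is
$$\tfrac1{\sqrt2}(\rho\vartheta-\rho^{-1}\psi)+\tfrac i2(\rho^2\theta-\rho^{-2}\chi)\,\nu_t.$$
So $\nu_t$ is a unit normal along the map $[X_t]:M\to\mathbb{CH}^{n+1}$, and the induced metric is
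$$g_t=\tfrac12|\rho\vartheta-\rho^{-1}\psi|^2+\tfrac14(\rho^2\theta-\rho^{-2}\chi)^2.$$
By (4) and Lemma 3, the coefficients of $g_t$ in the coframe $(\theta,\theta^a,\bar\theta^a)$ depend only on $t$. For large $t$ the metric $g_t$ is positive definite. The maps $[X_t]$ then parametrize a family of parallel hypersurfaces. Their shape operators are $-\frac12g_t^{-1}\partial_tg_t$, so each of them has constant principal curvatures.

We now use the theorem of Díaz-Ramos, Domínguez-Vázquez and Sanmartín-López [DDS, Main Theorem and its corollaries]:

> Let a connected real hypersurface of $\mathbb{CH}^{n+1}$ have constant principal curvatures, and let its nearby parallel hypersurfaces have constant mean curvature. Then it is congruent to an open part of one of the following: a tube around a totally geodesic $\mathbb{CH}^k$, $0\le k\le n$; a horosphere; a tube around a totally geodesic $\mathbb{RH}^{n+1}$; the Lohnherr hypersurface or one of its equidistants; a tube around a Berndt–Brück submanifold.

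These are the homogeneous hypersurfaces classified in [BT]. The first three types are orbits of the groups $G$ in (I), (II) and (III). The last two are orbits of the groups in (IV), with $\dim W=1$ and $\dim W\geq2$ respectively [BB, DDS]. The list of models is invariant under complex conjugation, so we may take the congruence to be holomorphic.

Thus, for a fixed large $t$, the image of $[X_t]$ is locally an open part of an orbit of one of our groups $G$. This group preserves the unit normal field of the orbit and the corresponding function $\sigma$. Hence
$$\sigma(X_t+\nu_t)=2\rho^2\sigma(e)$$
is constant. The constant is nonzero, because the zero set of $\sigma$ has empty interior. So $\theta$ is a constant multiple of $\theta_\sigma$, which is condition 3.

### Distinguishing the spaces $M_{k,\varphi}$

Let $q=q(z)>0$. The transformation laws for a change of contact form [L, GG] show that $\theta_0/q$ has, in a unitary frame,
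$$A_{ab}=-iq_{ab},\qquad P_{a\bar b}=q_{a\bar b}-\frac{q_aq_{\bar b}}q-\frac{q_cq_{\bar c}}{2q}\,\delta_{ab}.$$
Take $q=|\pi_Wz|^2$. At a given point, choose a real orthonormal basis $w_1,\dots,w_k$ of $W$ with $w_1=\pi_Wz/|\pi_Wz|$. Then
$$A_{ab}=-\frac i2\sum_{l}\bar w_l^a\bar w_l^b,\qquad 2P+1=\sum_{l\ge2}w_lw_l^*-w_1w_1^*.$$
Since $\varphi>0$, the $w_l$ are independent over $\mathbb C$. So $A$ has rank $k$. Also $2p=k-2-n<0$. Every space in $(*)$ has $A=0$ or $R=0$, so $M_{k,\varphi}$ is not locally CR-symmetric.

If $k\ge2$, we can choose the basis so that $|\langle w_1,w_2\rangle|=\cos\varphi$ and the remaining $w_l$ are Hermitian orthogonal to $w_1$ and $w_2$. Then $2P+1$ has eigenvalues $\pm\sin\varphi$ on the complex span of $w_1,w_2$, and it is nonnegative on the orthogonal complement. So the least eigenvalue of $2P$ is $-1-\sin\varphi$. This also holds for $k=1$.

The ratio of the least eigenvalue of $P$ to its trace is therefore
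$$\frac{1+\sin\varphi}{n+2-k}.$$
This ratio and the rank of $A$ are invariant under local homotheties, and together they determine $(k,\varphi)$. This completes the proof of Theorem C. ∎

## References

[BB] J. Berndt, M. Brück, *Cohomogeneity one actions on hyperbolic spaces*, J. Reine Angew. Math. 541 (2001), 209–235.

[BT] J. Berndt, H. Tamaru, *Cohomogeneity one actions on noncompact symmetric spaces of rank one*, Trans. Amer. Math. Soc. 359 (2007), 3425–3438.

[BS] D. Burns, S. Shnider, *Spherical hypersurfaces in complex manifolds*, Invent. Math. 33 (1976), 223–246.

[C1] J. T. Cho, *Geometry of contact strongly pseudo-convex CR-manifolds*, J. Korean Math. Soc. 43 (2006).

[C2] J. T. Cho, *Strongly pseudo-convex CR space forms*, Complex Manifolds 6 (2019), 279–293.

[CK] J. T. Cho, M. Kimura, *Spherical CR-symmetric hypersurfaces in Hermitian symmetric spaces*, Illinois J. Math. 67 (2023), 547–562.

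[CKO] J. T. Cho, M. Kimura, M. Ortega, *A twistor construction of Hopf real hypersurfaces in complex hyperbolic space*, arXiv:2206.12334.

[DDS] J. C. Díaz-Ramos, M. Domínguez-Vázquez, V. Sanmartín-López, *Isoparametric hypersurfaces in complex hyperbolic spaces*, Adv. Math. 314 (2017), 756–805; arXiv:1509.02498.

[DL] G. Dileo, A. Lotta, *A classification of spherical symmetric CR manifolds*, arXiv:0711.1285.

[DT] S. Dragomir, G. Tomassini, *Differential Geometry and Analysis on CR Manifolds*, Birkhäuser, 2006.

[EGM] J. M. Espinar, J. A. Gálvez, P. Mira, *Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems*, J. Eur. Math. Soc. 11 (2009), 903–939.

[GG] A. R. Gover, C. R. Graham, *CR invariant powers of the sub-Laplacian*, J. Reine Angew. Math. 583 (2005), 1–27.

[I] T. A. Ivey, *A d'Alembert formula for Hopf hypersurfaces*, arXiv:0912.0649.

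[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[L] J. M. Lee, *Pseudo-Einstein structures on CR manifolds*, Amer. J. Math. 110 (1988), 157–178.

[MT] M. Matsumoto, S. Tanno, *Kählerian spaces with parallel or vanishing Bochner curvature tensor*, Tensor (N.S.) 27 (1973), 291–294.

[Mo] S. Montiel, *Real hypersurfaces of a complex hyperbolic space*, J. Math. Soc. Japan 37 (1985), 515–535.

[R] M. Rosenlicht, *Toroidal algebraic groups*, Proc. Amer. Math. Soc. 12 (1961), 984–988.

[T] H. Takagi, *Conformally flat Riemannian manifolds admitting a transitive group of isometries*, Tôhoku Math. J. 27 (1975), 103–110.
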